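\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Ob}{\overline{\OO}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Reaction-Diffusion Systems with H\"older Noise]
{A Direct Approach to Stochastic Reaction-Diffusion Systems with H\"older Continuous Noise}
\author{Claude}
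\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kunze's theorem on pathwise uniqueness, strong existence and positivity for
reaction-diffusion systems with H\"older continuous multiplicative noise. One It\^o inequality for convex
functionals yields uniqueness, positivity, convergence of an explicit time-stepping scheme and absence of
blow-up. Martingale solutions, tightness and stochastic integration in Banach spaces are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Chemical concentrations and population densities that spread, interact and fluctuate are often modelled by
evolution equations
\[
dU=[AU+F(U)]\,dt+G(U)\,dW
\]
in a space of vector-valued functions. The operator $A$ is elliptic, while the reaction $F$ and the noise
coefficient $G$ act pointwise.

For locally Lipschitz $G$ and polynomial $F$, well-posedness in spaces of continuous functions was established by
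Cerrai \cite{Cerrai}; see also \cite{KvN}. Branching mechanisms, however, lead to square roots in $G$. For
non-Lipschitz $G$, Brze\'zniak and G\c{a}tarek \cite{BG} constructed martingale solutions by compactness. Whether
solutions are pathwise unique depends on the spatial covariance of the noise, see \cite{MPS,MP,MMP}.\medskip

The subject of this article is the system
\begin{equation}\label{eq.rds}
\left\{
\begin{aligned}
du_l&=\big[\mathscr{A}_lu_l+f_l(x,u_1,\dots,u_r)\big]\,dt+\sum_{k=1}^\infty g_{l,k}(x,u_l)\,d\beta_{l,k},\\
u_l(0)&=\xi_l,\qquad l=1,\dots,r,
\end{aligned}\right.
\end{equation}
on a bounded Lipschitz domain $\OO\subset\R^d$ with conormal boundary conditions. The $\mathscr{A}_l$ are
divergence form operators with measurable coefficients, the $\beta_{l,k}$ are independent Brownian motions, and the
$g_{l,k}$ satisfy a Yamada--Watanabe condition, which admits H\"older exponent $\frac12$. Kunze
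\cite[Theorems 3.1, 4.3 and 5.5]{Kunze} proved that \eqref{eq.rds} is pathwise unique in $C(\Ob)^r$, that it
preserves positivity under natural sign conditions, and that it has a global solution on every stochastic basis.

His existence proof starts from the martingale solutions of \cite{BG} and turns them into strong solutions by a
Banach space version of the Yamada--Watanabe theorem \cite{Kmart}. It then removes two successive truncations with
the help of dissipativity estimates for the subdifferential of the supremum norm \cite{KvN}. Stochastic
convolutions are handled by $\gamma$-radonifying operators and integration in UMD spaces. Recent work on related
equations \cite{SZ,XX} also reaches strong solutions through compactness and pathwise uniqueness.\medskip

We prove all three results (Theorems \ref{t.unique}, \ref{t.positive} and \ref{t.exist}) without these tools, and
with one hypothesis on $f$ fewer. Besides standard It\^o calculus in $\R$ and in $L^2(\OO)$, we use only three
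classical properties of the heat semigroup, on which \cite{Kunze} relies as well.

The main point is that the uniqueness argument tolerates an error term (Proposition \ref{p.stable}). It therefore
shows that approximate solutions are close to each other. Freezing the coefficients on short time intervals
produces approximate solutions explicitly, and these form a Cauchy sequence on the given probability space.
Blow-up is excluded by the same It\^o inequality (Lemma \ref{l.convex}), applied to a power function. Thus a single
truncation suffices.

The ingredients have known sources. The test functions in Proposition \ref{p.stable} are those of Yamada and
Watanabe \cite{YW}. Smoothing the equation, applying It\^o's formula at each point and integrating over $\OO$ is
Kunze's method for uniqueness and positivity, which we only streamline. For ordinary stochastic equations, the
convergence of Euler approximations under the Yamada--Watanabe condition goes back to Yamada \cite{Yamada}; see
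also \cite{GR}. Dareiotis, Gerencs\'er and Gess \cite{DGG} construct solutions of stochastic porous media equations
as limits of $L^1$-Cauchy sequences. Our approximation is a variant of the exponential Euler scheme of numerical
analysis, It\^o's formula for $L^q$-norms is a standard source of moment bounds \cite{Krylov}, and Lemma
\ref{l.linear} is the factorization method of \cite{DKZ}. What we add is the way these combine into a direct proof
for \eqref{eq.rds}.\smallskip

Section \ref{s.prelim} states the hypotheses and treats the linear equation. Uniqueness, positivity and existence
are proved in Sections \ref{s.unique}, \ref{s.positive} and \ref{s.exist}, and Section \ref{s.example} contains
an example.

\section{Preliminaries}\label{s.prelim}

We write $|\cdot|$ for the $\ell^1$-norm on $\R^r$ and for the Hilbert norm on $\ell^2$, and $(\cdot,\cdot)$ for
the inner product of $L^2(\OO)$. The state space is $E=C(\Ob)^r$ with norm $\|u\|=\sum_l\|u_l\|_\infty$. We often
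suppress the variable $x$ and the measure $dx$.

\subsection{The differential operators}
Let $\mathscr{A}_l=\dv(a_l\nabla\,\cdot\,)-c_l$.
\begin{itemize}
\item[(A)] $\OO\subset\R^d$ is a bounded Lipschitz domain, each $a_l\in L^\infty(\OO;\R^{d\times d})$ is
symmetric and uniformly elliptic, and $c_l\in L^\infty(\OO)$.
\end{itemize}
Adding a constant $c$ to $c_l$ and $cs_l$ to $f_l(x,s)$ changes neither the equation nor the validity of any
hypothesis below. So we take $c_l\ge0$. Let $-A_l$ be the operator on $L^2(\OO)$ associated with the form
$\int_\OO(a_l\nabla y\cdot\nabla z+c_lyz)$ on $H^1(\OO)$, and let $S_l(t)=e^{tA_l}$. Each pair $(A,S)=(A_l,S_l)$
has the following properties.
\begin{itemize}
\item[(S1)] $A$ is self-adjoint and nonpositive with compact resolvent. The operators $S(t)$ preserve positivity,
and $S(t)1\le1$.
\item[(S2)] $\|S(t)z\|_\infty\le C_T\,t^{-d/(2p)}\|z\|_{L^p}$ for $0<t\le T$ and $2\le p<\infty$.
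\item[(S3)] $S$ restricts to a strongly continuous semigroup on $C(\Ob)$.
\end{itemize}
For (S1) and (S2) see \cite[Chapters 4 and 6]{Ouhabaz}. For (S3) see \cite{FT} and \cite[Section 4]{Nittka}; if
$d=1$, it is immediate from the dense embedding $H^1(\OO)\subset C(\Ob)$.

By (S2), (S3) and density, $S(t)$ maps $L^2(\OO)$ boundedly into $C(\Ob)$ for $t>0$. By (S1), $z\mapsto[S(t)z](x)$
is integration against a sub-probability density, and $\int_\OO S(t)z\le\int_\OO z$ for $z\ge0$. Hence Jensen's
inequality gives
\begin{equation}\label{eq.jensen}
\int_\OO\Psi(S(t)z)\le\int_\OO\Psi(z)
\end{equation}
for bounded measurable $z$ and convex $\Psi:\R\to[0,\infty)$ with $\Psi(0)=0$. The same holds for $\ell^2$-valued
$z$ and $\Psi=|\cdot|^p$, $p\geq1$, where $S(t)$ acts coordinatewise.

\subsection{The reaction term}
\begin{itemize}
\item[(F)] The map $f=(f_1,\dots,f_r):\Ob\times\R^r\to\R^r$ is continuous. For each $m\in\N$ there is $L_m$ with
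$|f(x,s)-f(x,s')|\le L_m|s-s'|$ for $x\in\Ob$ and $s,s'\in[-m,m]^r$. There are $K>0$ and $\nu\in\N$ such that, for
all $x$, $s$ and $l$,
\[
\sgn(s_l)f_l(x,s)\le K(1+|s|),\qquad |f_l(x,s)|\le K(1+|s|)^\nu .
\]
\end{itemize}
In \cite{Kunze}, $f_l=h_l(x,s_l)+k_l(x,s)$ with continuous, locally Lipschitz summands, and $k_l$ grows linearly.
Condition (F1) there says that $h_l$ grows polynomially and that $\sgn(s_l)h_l(x,s_l)$ is bounded above. This
implies (F). The further condition (F2) of \cite{Kunze} will not be needed.

\subsection{The noise term}
By a \emph{modulus} we mean a nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ that is positive on
$(0,\infty)$ and satisfies $\int_{0+}ds/\rho(s)=\infty$. Necessarily $\rho(0+)=0$. Put $g_l=(g_{l,k})_{k\in\N}$.
\begin{itemize}
\item[(G)] The functions $g_{l,k}:\Ob\times\R\to\R$ are continuous, and $|g_{l,k}(x,s)|\le\alpha_k(1+|s|)$ for some
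$\alpha\in\ell^2$. For all $l$ and $m$ there is a modulus $\rho_{l,m}$ with
\[
|g_l(x,s)-g_l(x,s')|^2\le\rho_{l,m}(|s-s'|)\qquad(x\in\Ob,\ s,s'\in[-m,m]).
\]
\end{itemize}
This follows from condition (G) of \cite{Kunze} by summing over $k$. Enlarging $K$, we may assume
$|g_l(x,s)|\le K(1+|s|)$.

\subsection{Solution concepts}
Fix a probability space $(\Omega,\Sigma,\PP)$ with a filtration $(\cF_t)$ satisfying the usual conditions, and
independent $(\cF_t)$-Brownian motions $\beta_{l,k}$. Put $\beta_l=(\beta_{l,k})_k$. A \emph{field} is a function
of $(\omega,t,x)$ that is measurable for the product of the predictable $\sigma$-algebra and the Borel sets of
$\Ob$. We equip $Q_T=\Omega\times(0,T)\times\OO$ with the measure $\PP\otimes dt\otimes dx$.

Let $(A,S,\beta)$ be one of the triples $(A_l,S_l,\beta_l)$. Let $b$ and $\sigma$ be fields with values in $\R$
and $\ell^2$ that are almost surely bounded on bounded time intervals. We say that a continuous adapted
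$C(\Ob)$-valued process $w$ solves
\begin{equation}\label{eq.lin}
dw=(Aw+b)\,dt+\sigma\,d\beta
\end{equation}
if for every $z\in D(A)$, almost surely for all $t$,
\begin{equation}\label{eq.weak}
(w(t),z)=(w(0),z)+\int_0^t\big[(w,Az)+(b,z)\big]\,ds+\sum_k\int_0^t(\sigma_k,z)\,d\beta_k .
\end{equation}
Equivalently, for every $t$, almost surely in $L^2(\OO)$,
\begin{equation}\label{eq.mild}
w(t)=S(t)w(0)+\int_0^tS(t-s)b(s)\,ds+\int_0^tS(t-s)\sigma(s)\,d\beta(s).
\end{equation}
Indeed, if $z$ is an eigenfunction of $A$, then \eqref{eq.weak} is a scalar linear equation, and \eqref{eq.mild}
tested with $z$ is its solution formula. The eigenfunctions span a core of $A$.

\begin{defn}\label{d.sol}
A \emph{solution} of \eqref{eq.rds} is a continuous adapted $E$-valued process $u$ with $u(0)=\xi$ such that
$du_l=(A_lu_l+f_l(u))\,dt+g_l(u_l)\,d\beta_l$ for every $l$. \emph{Pathwise uniqueness} means that, on any
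stochastic basis, two solutions with the same Brownian motions and the same initial value are indistinguishable.
\end{defn}

Let $\mu$ be a finite signed measure on $\Ob$ and $\eps>0$. The functional $y\mapsto\langle S(\eps)y,\mu\rangle$ on
$L^2(\OO)$ is represented by some $z_\eps$. We have $z_\eps=S(\eps/2)z_{\eps/2}\in D(A)$ and
$(y,Az_\eps)=\langle AS(\eps)y,\mu\rangle$. Writing $y^\eps=S(\eps)y$, we thus obtain from \eqref{eq.weak}
\begin{equation}\label{eq.smooth}
d\langle w^\eps,\mu\rangle=\langle Aw^\eps+b^\eps,\mu\rangle\,dt+\sum_k\langle\sigma_k^\eps,\mu\rangle\,d\beta_k .
\end{equation}

\begin{rem}
Definition \ref{d.sol} agrees with both solution concepts of \cite{Kunze}. Mild solutions are defined there by
\eqref{eq.mild}, with the stochastic integral taken in a space that embeds continuously into $L^2(\OO)$. Weak
solutions are defined by testing with measures $\mu\in D(A_C^*)$, where $A_C$ is the generator on $C(\Ob)$. These
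include $z\,dx$ for $z\in D(A)$, which gives \eqref{eq.weak}. Conversely, for $\mu\in D(A_C^*)$ we have
$\langle Aw^\eps,\mu\rangle=\langle w^\eps,A_C^*\mu\rangle$. Letting $\eps\to0$ in \eqref{eq.smooth} gives the
identity tested with $\mu$, by (S3) and dominated convergence; here $|g_{l,k}(u_l)|\le\alpha_k(1+\|u\|)$ controls
the sum over $k$.
\end{rem}

\subsection{The linear equation}

\begin{lem}\label{l.linear}
Let $b$ and $\sigma$ be bounded fields, and let $w_0$ be an $\cF_0$-measurable random element of $C(\Ob)$. Then
\eqref{eq.lin} has a unique solution with $w(0)=w_0$. For $p>2d+4$ and $T>0$,
\[
\E\sup_{t\le T}\|w(t)-S(t)w_0\|_\infty^p\le C\int_{Q_T}\big(|b|^p+|\sigma|^p\big),
\]
where $C$ does not depend on $b$, $\sigma$ or $w_0$.
\end{lem}

\begin{proof}
We must show that the two integrals in \eqref{eq.mild} have continuous $C(\Ob)$-valued versions obeying the
estimate. For $\gamma\in\{\frac14,1\}$ put
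\[
R_\gamma y(t)=\int_0^ts^{\gamma-1}S(s)y(t-s)\,ds .
\]
Since $p>2d+4$, the function $s^{\gamma-1-d/(2p)}$ belongs to $L^{p/(p-1)}(0,T)$. By (S2) and H\"older's
inequality, $\sup_{t\le T}\|R_\gamma y(t)\|_\infty\le C\|y\|_{L^p((0,T)\times\OO)}$. As $R_\gamma y$ is continuous
for continuous $y$, density shows that $R_\gamma$ maps $L^p((0,T)\times\OO)$ into $C([0,T];C(\Ob))$.

The first integral in \eqref{eq.mild} is $R_1b$. By the stochastic Fubini theorem and the identity
$\int_s^t(t-a)^{-3/4}(a-s)^{-1/4}\,da=\pi\sqrt2$, the second is $(\pi\sqrt2)^{-1}R_{1/4}Y$, where
\[
Y(t)=\int_0^t(t-s)^{-1/4}S(t-s)\sigma(s)\,d\beta(s).
\]
For almost every $x$, $Y(t,x)$ is a scalar It\^o integral. The Burkholder--Davis--Gundy inequality and H\"older's
inequality for the finite measure $(t-s)^{-1/2}ds$ give
\[
\E|Y(t,x)|^p\le C\,\E\int_0^t(t-s)^{-1/2}\big|[S(t-s)\sigma(s)](x)\big|^p\,ds .
\]
Integrating over $x$ with the help of \eqref{eq.jensen}, and then over $t$, we get
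$\int_{Q_T}|Y|^p\le C\int_{Q_T}|\sigma|^p$.
\end{proof}

\section{Pathwise uniqueness}\label{s.unique}

All our nonlinear estimates come from the following inequality.

\begin{lem}\label{l.convex}
Let $w$ solve \eqref{eq.lin}, and let $\tau$ be a stopping time such that $b$ and $\sigma$ are bounded by a
constant on $\{t<\tau\}$. If $\varphi\in C^2(\R)$ is convex and $\varphi\ge\varphi(0)=0$, then
\[
\E\int_\OO\varphi(w(t\wedge\tau))\le\E\int_\OO\varphi(w(0))
+\E\int_0^{t\wedge\tau}\!\!\int_\OO\Big[\varphi'(w)b+\tfrac12\varphi''(w)|\sigma|^2\Big]^+ds .
\]
\end{lem}

\begin{proof}
By Fatou's lemma we may replace $\tau$ by $\tau\wedge\inf\{t:\|w(t)\|_\infty\ge n\}$, so that $w$ is also bounded
on $\{t<\tau\}$. Taking $\mu=\delta_x$ in \eqref{eq.smooth} shows that $w^\eps(\cdot,x)$ is a real It\^o process
whose coefficients are bounded before $\tau$, uniformly in $x$. We apply It\^o's formula, take expectations and
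integrate over $x$:
\[
\E\int_\OO\big[\varphi(w^\eps(t\wedge\tau))-\varphi(w^\eps(0))\big]
=\E\int_0^{t\wedge\tau}\!\!\int_\OO\Big[\varphi'(w^\eps)(Aw^\eps+b^\eps)
+\tfrac12\varphi''(w^\eps)|\sigma^\eps|^2\Big]ds .
\]
For bounded $z\in D(A)$, convexity and \eqref{eq.jensen} give
\[
\int_\OO\varphi'(z)(S(h)z-z)\le\int_\OO\big[\varphi(S(h)z)-\varphi(z)\big]\le0,
\]
whence $\int_\OO\varphi'(z)Az\le0$. So the term with $A$ may be dropped. Before $\tau$, the functions
$w^\eps,b^\eps,\sigma^\eps$ are bounded uniformly in $\eps$, and they converge in $L^2$ over $\OO$ to $w,b,\sigma$
as $\eps\to0$. The claim follows by dominated convergence.
\end{proof}

\begin{prop}\label{p.stable}
For $i=1,\dots,N$ let $w_i$ solve an equation \eqref{eq.lin} with data $b_i,\sigma_i$ and with $w_i(0)\le0$. The
triple $(A,S,\beta)$ may depend on $i$. Let $\tau$ be a stopping time, $L\ge0$ a constant, $\rho_i$ moduli and
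$\theta\ge0$ a field. Suppose that on $\{t<\tau\}$ the data are bounded and
\begin{equation}\label{eq.onesided}
b_i\le L\sum_jw_j^++\theta,\qquad|\sigma_i|^2\le\rho_i(w_i)+\theta\qquad\text{wherever }w_i>0 .
\end{equation}
Then for all $T,\eps>0$ there is $C_\eps$, depending only on $\eps,T,N,L,|\OO|$ and the $\rho_i$, such that
\begin{equation}\label{eq.stable}
\sup_{t\le T}\,\E\int_\OO\sum_iw_i^+(t\wedge\tau)\le\eps+C_\eps\int_{Q_T}\theta .
\end{equation}
\end{prop}

\begin{proof}
Let $\delta>0$. The function $\delta/\rho_i$ is monotone and has infinite integral over $(0,\delta)$. Hence there is
a continuous $\psi_i\ge0$, compactly supported in $(0,\delta)$, with $\int\psi_i=1$ and $\psi_i\rho_i\le\delta$.
Let $\varphi_i$ vanish on $(-\infty,0]$ and satisfy $\varphi_i''=\psi_i$. Then $0\le\varphi_i'\le1$ and
$s^+\le\varphi_i(s)+\delta$. With $M=1+\max_i\|\psi_i\|_\infty$, we have before $\tau$
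\[
\varphi_i'(w_i)b_i+\tfrac12\varphi_i''(w_i)|\sigma_i|^2\le L\sum_jw_j^++\delta+M\theta .
\]
The left-hand side is also bounded by a constant. So Lemma \ref{l.convex} shows that
$y(t)=\E\int_\OO\sum_iw_i^+(t\wedge\tau)$ is bounded on $[0,T]$ and satisfies
\[
y(t)\le N|\OO|(1+T)\delta+NM\int_{Q_T}\theta+NL\int_0^ty(s)\,ds .
\]
Apply Gronwall's lemma and choose $\delta$ with $N|\OO|(1+T)e^{NLT}\delta=\eps$.
\end{proof}

Suppose that $w=(w_1,\dots,w_r)$ starts at $0$ and that its data satisfy
\begin{equation}\label{eq.twosided}
|b_l|\le L|w|+\theta,\qquad|\sigma_l|^2\le\rho_l(|w_l|)+\theta .
\end{equation}
Then the $2r$ processes $\pm w_l$ satisfy \eqref{eq.onesided}. In this case \eqref{eq.stable} holds with $|w|$ in
place of $\sum_iw_i^+$.

\begin{thm}\label{t.unique}
Under \textup{(A)}, \textup{(F)} and \textup{(G)}, solutions of \eqref{eq.rds} are pathwise unique. More precisely,
let $u$ and $\tilde u$ have the same initial value and solve two such systems, with the same $A_l$ and $\beta_l$,
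whose coefficients agree for $s\in[-m,m]^r$. Then almost surely $u=\tilde u$ up to and including the time
$\tau=\inf\{t:\|u(t)\|\vee\|\tilde u(t)\|\ge m\}$.
\end{thm}

\begin{proof}
Before $\tau$, the data of $w=u-\tilde u$ are bounded and satisfy \eqref{eq.twosided} with $L=L_m$,
$\rho_l=\rho_{l,m}$ and $\theta=0$. Since $\eps$ in \eqref{eq.stable} is arbitrary,
$\E\int_\OO|w(t\wedge\tau)|=0$ for all $t$. The second claim follows by continuity, and the first by letting
$m\to\infty$.
\end{proof}

\section{Positivity}\label{s.positive}

The reaction term is called \emph{quasi positive} if $f_l(x,s)\ge0$ whenever $s\in[0,\infty)^r$ and $s_l=0$.

\begin{thm}\label{t.positive}
In addition to \textup{(A)}, \textup{(F)} and \textup{(G)}, suppose that $f$ is quasi positive and that
$g_l(\cdot,0)=0$ for all $l$. If $u$ solves \eqref{eq.rds} and all $\xi_l\ge0$, then almost surely $u_l(t,x)\ge0$
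for all $l$, $t$ and $x$.
\end{thm}

\begin{proof}
Put $w=-u$, $u^+=(u_1^+,\dots,u_r^+)$ and $\tau=\inf\{t:\|u(t)\|\ge m\}$. Wherever $w_l>0$ we have $u_l^+=0$, and
hence $f_l(u^+)\ge0$. At such points, before $\tau$,
\[
-f_l(u)\le f_l(u^+)-f_l(u)\le L_m\sum_jw_j^+,\qquad
|g_l(u_l)|^2=|g_l(u_l)-g_l(0)|^2\le\rho_{l,m}(w_l).
\]
Proposition \ref{p.stable} with $\theta=0$ gives $w_l^+(t\wedge\tau)=0$ almost surely. Now use continuity and let
$m\to\infty$.
\end{proof}

\section{Existence of solutions}\label{s.exist}

Throughout this section the stochastic basis and the Brownian motions are given, and $\xi$ is an arbitrary
$\cF_0$-measurable random element of $E$. We begin with bounded coefficients.

\begin{prop}\label{p.bounded}
Suppose that \textup{(A)}, \textup{(F)} and \textup{(G)} hold, that $f$ and the $g_l$ are bounded, and that $L_m=L$
and $\rho_{l,m}=\rho_l$ do not depend on $m$. Then \eqref{eq.rds} has a solution.
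\end{prop}

\begin{proof}
Let $\cX$ be the complete metric space of $\R^r$-valued fields, modulo null sets, with convergence in measure on
every $Q_T$. For $v\in\cX$ let $\Phi(v)$ be the continuous $E$-valued process $u$, provided by Lemma
\ref{l.linear}, with
\[
du_l=(A_lu_l+f_l(v))\,dt+g_l(v_l)\,d\beta_l,\qquad u(0)=\xi .
\]
The coefficients are bounded and uniformly continuous in $s$, uniformly in $x$. Therefore
\begin{equation}\label{eq.cont}
v^n-\tilde v^n\to0\text{ in }\cX\quad\Longrightarrow\quad
|f(v^n)-f(\tilde v^n)|+\sum_l|g_l(v_l^n)-g_l(\tilde v_l^n)|\to0\text{ in }L^p(Q_T)
\end{equation}
for all finite $p$ and $T$. By Lemma \ref{l.linear}, the map $\Phi:\cX\to\cX$ is continuous.\smallskip

\emph{Step 1. Approximate fixed points.} Fix $n$ and put $t_j=j/n$. The values of $\Phi(v)$ up to time $t$ depend
only on those of $v$ up to time $t$. So we can define $v^n$ and $u^n=\Phi(v^n)$ recursively by
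\[
v_l^n(t)=S_l(t-t_j)\,u_l^n(t_j)\qquad(t_j<t\le t_{j+1},\ j=0,1,\dots).
\]
For such $t$, formula \eqref{eq.mild} gives
\[
u_l^n(t)-v_l^n(t)=\int_{t_j}^tS_l(t-s)f_l(v^n(s))\,ds+\int_{t_j}^tS_l(t-s)g_l(v_l^n(s))\,d\beta_l(s).
\]
By the It\^o isometry, $\E\|u_l^n(t)-v_l^n(t)\|_{L^2}^2\le C/n$. Hence $u^n-v^n\to0$ in $\cX$.\smallskip

\emph{Step 2. Convergence.} By \eqref{eq.cont}, the fields
\[
\theta_n=|f(u^n)-f(v^n)|+3\sum_l|g_l(u_l^n)-g_l(v_l^n)|^2
\]
tend to $0$ in $L^1(Q_T)$. The difference $w=u^n-u^{n'}$ starts at $0$ and has the bounded data
$b_l=f_l(v^n)-f_l(v^{n'})$ and $\sigma_l=g_l(v_l^n)-g_l(v_l^{n'})$. The triangle inequality yields
\[
|b_l|\le L|w|+\theta_n+\theta_{n'},\qquad|\sigma_l|^2\le3\rho_l(|w_l|)+\theta_n+\theta_{n'} .
\]
This is \eqref{eq.twosided} with the moduli $3\rho_l$. Proposition \ref{p.stable} with $\tau=\infty$ gives
\[
\limsup_{n,n'\to\infty}\ \sup_{t\le T}\,\E\int_\OO|u^n(t)-u^{n'}(t)|\le\eps
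\]
for all $T,\eps>0$. Thus $u^n$ converges in $\cX$ to some $v$, and by Step 1 so does $v^n$. By continuity,
$\Phi(v)=\lim\Phi(v^n)=v$ in $\cX$. The continuous process $u=\Phi(v)$ therefore satisfies $u=\Phi(u)$, so it is a
solution.
\end{proof}

\begin{thm}\label{t.exist}
Under \textup{(A)}, \textup{(F)} and \textup{(G)}, the system \eqref{eq.rds} has exactly one solution on the given
stochastic basis, for every $\cF_0$-measurable initial value $\xi$ in $E$.
\end{thm}

\begin{proof}
Uniqueness is Theorem \ref{t.unique}. Let $\pi_m$ truncate each coordinate to $[-m,m]$, and put
$f^m(x,s)=f(x,\pi_ms)$ and $g_l^m(x,s)=g_l(x,\pi_ms)$. These coefficients satisfy the hypotheses of Proposition
\ref{p.bounded}. Since $\pi_m$ preserves signs and does not increase absolute values, they obey the growth bounds
with the original constants $K$ and $\nu$. Let $u^m$ be the corresponding solution and
$\tau_m=\inf\{t:\|u^m(t)\|\ge m\}$.

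For $m'>m$, Theorem \ref{t.unique} shows that $u^m$ and $u^{m'}$ agree up to and including the first time that one
of their norms is at least $m$. That time is therefore $\tau_m$, and $\tau_m\le\tau_{m'}$. If $\tau_m\to\infty$
almost surely, then setting $u(t)=u^m(t)$ for $t\le\tau_m$ defines a solution of \eqref{eq.rds}. It remains to show
that $\PP(\tau_m\le T)\to0$ for every $T$.

Fix $R>0$ and let $B=\{\|\xi\|\le R\}\in\cF_0$. The components of $w=\one_Bu^m$ solve \eqref{eq.lin} with the
bounded data $b_l=\one_Bf_l^m(u^m)$ and $\sigma_l=\one_Bg_l^m(u_l^m)$, and
\[
\sgn(w_l)b_l\le K(1+|w|),\qquad|b_l|\le K(1+|w|)^\nu,\qquad|\sigma_l|\le K(1+|w|).
\]
Put $p=2d+6$, $q=\nu p$ and $\varphi(s)=s^q$; note that $q$ is even. Below, $C$ denotes constants that may depend
on $R$ and $T$ but not on $m$. The first and third bounds give
\[
\varphi'(w_l)b_l+\tfrac12\varphi''(w_l)|\sigma_l|^2\le C(1+|w|)^q\le C\Big(1+\sum_jw_j^q\Big).
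\]
For each $m$, the function $y(t)=\E\int_\OO\sum_lw_l(t)^q$ is bounded on $[0,T]$, by Lemma \ref{l.linear} with
exponent $q$. Lemma \ref{l.convex} gives $y(t)\le C+C\int_0^ty(s)\,ds$, so $y\le C$ on $[0,T]$. Consequently
$\int_{Q_T}(|b_l|^p+|\sigma_l|^p)\le C$, and Lemma \ref{l.linear} yields $\E\sup_{t\le T}\|w(t)\|^p\le C$. By
Chebyshev's inequality,
\[
\PP(\tau_m\le T)\le\PP(\|\xi\|>R)+Cm^{-p}.
\]
Let $m\to\infty$ and then $R\to\infty$.
\end{proof}

\section{An example}\label{s.example}

We check the hypotheses for the FitzHugh--Nagumo system of \cite[Section 6]{Kunze}. Here $r=2$ and
\[
f_1(s)=s_1-s_1^3+s_2,\qquad f_2(s)=as_1-bs_2,\qquad g_{l,k}(x,s)=\gamma_l(s)e_{l,k}(x).
\]
The constants $a,b$ are positive, the $\gamma_l$ are locally $\frac12$-H\"older continuous and of linear growth,
and the $e_{l,k}\in C(\Ob)$ satisfy $\sum_k\|e_{l,k}\|_\infty^2<\infty$.

Since $\sgn(s_1)f_1(s)\le|s|$ and $\sgn(s_2)f_2(s)\le a|s|$, condition (F) holds with $\nu=3$. Condition (G) holds
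with $\rho_{l,m}(s)=C_ms$. Under (A), Theorem \ref{t.exist} thus provides a unique global solution in $C(\Ob)^2$.
The reaction term is quasi positive. So if $\gamma_1(0)=\gamma_2(0)=0$, Theorem \ref{t.positive} shows that
nonnegative initial values give nonnegative solutions.

\end{document}
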